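\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{$X$-secure $T$-private Information Retrieval from MDS Coded Storage without Layers or Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jia and Jafar proved that the rate $1-\frac{K_c+X+T+2B-1}{N-U}$ is achievable for $X$-secure $T$-private information retrieval from $N$ MDS coded servers, when each server stores a fraction $1/K_c$ of the database size, $U$ servers are unresponsive and up to $B$ are Byzantine. We give a simpler proof for all parameters. The original proof, and the later proofs by Lagrange encoding, split each message into layers and retrieve it over several rounds. Here a message is one element of an extension field, and both the messages and the query are protected by ordinary Shamir sharing at a generator $\beta$ of that field. The only other tool is a substitution: expand a share in powers of $\beta$ and replace $\beta$ by the evaluation point of the server. Its first application produces the MDS coded storage, and its second produces the answers. The user decodes one Reed--Solomon codeword and evaluates it at $\beta$. The argument also covers the application to private and secure distributed matrix multiplication.
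\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{Chor} lets a user fetch one of $K$ messages from $N$ servers while hiding which message is fetched. Its efficiency is measured by the \emph{rate}, the size of the message divided by the size of the download. A storage system may also have to save space, keep the data secret from its own servers, and survive servers that collude, fail or lie. Each of these requirements lowers the best known asymptotic rate by an additive term, so it is natural to look for a construction in which each term comes from one elementary step. Such a construction is the contribution of this work. It is outlined in Figure \ref{fig:outline}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[box/.style={draw,thick,align=center,text width=2.2cm,font=\small}]
\node[box] (a) at (0,0) {Shamir share\\ $\ell$ symbols};
\node[box,fill=black!8] (b) at (4.4,0) {Storage\\ $\ell/K_c$ symbols};
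\node[box] (c) at (8.8,0) {Inner product\\ $\ell$ symbols};
\node[box,fill=black!8] (d) at (13.2,0) {Answer\\ $\ell/L$ symbols};
\draw[thick,->] (a)--node[above]{\scriptsize substitute} node[below]{\scriptsize $+(K_c-1)$}(b);
\draw[thick,->] (b)--node[above]{\scriptsize query} node[below]{\scriptsize $+T$}(c);
\draw[thick,->] (c)--node[above]{\scriptsize substitute} node[below]{\scriptsize $+(L-1)$}(d);
\end{tikzpicture}
\caption{\small\it The scheme at one server, for messages of $\ell=LK_c$ symbols. At every stage the values at the $N$ servers lie on a polynomial. Its degree bound starts at $X$ and grows by the amounts under the arrows. The integer $L$ is chosen so that the final bound is $N-U-2B-1$.}\label{fig:outline}
\end{figure}

As $K\to\infty$, the highest rate is $1-\frac1N$ for replicated storage \cite{SJ}, $1-\frac TN$ when $T$ servers may collude \cite{SJT}, and $1-\frac{K_c}{N}$ for $(N,K_c)$ MDS coded storage \cite{BU}. With both coding and collusion, Freij-Hollanti et al.\ \cite{FH} achieve $1-\frac{K_c+T-1}{N}$, and Tajeddine et al.\ \cite{Taj} add $U$ unresponsive and $B$ Byzantine servers. When the data must be hidden from any $X$ servers, cross-subspace alignment achieves $1-\frac{X+T}{N}$ \cite{JSJ}. Jia and Jafar \cite{JJ} combined all of these requirements in the U-B-MDS-XSTPIR problem and achieved $1-\frac{K_c+X+T+2B-1}{N-U}$. Their proof stores a message in $L$ layers of rational functions. It retrieves the message in $K_c$ rounds, each of which cancels interference from the earlier rounds and inverts a Cauchy--Vandermonde system. For $X=0$ and finite $K$, higher rates have recently been obtained in part of the parameter range \cite{SZ}.

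The simplest earlier proof of the Jia--Jafar rate that we know is by Lagrange encoding. It is due to Zhu, Yan, Tang and Li \cite{ZYTL} (see also \cite{ZYT}) and is related to the polynomial batch codes of Henry \cite{Henry}. It removes the interference cancellation, but keeps the layers and the rounds. The message symbols are attached to an array of auxiliary points that are distinct along rows and along columns. The storage interpolates along each row, and each round of retrieval interpolates along a column.

In this work the array is replaced by a single point $\beta$, and there are no layers or rounds. The reason is that reducing the storage and reducing the download can be done by the same operation. A Shamir share can be shortened locally by a factor $m$ at the price of $m-1$ in the degree (Lemma \ref{lem:sub}). We use this with $m=K_c$ before the query arrives and with $m=L$ afterwards. A shortened share is a function of the original share, so its secrecy needs no further argument.

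The ingredients have the following sources. PIR from Shamir shares \cite{Shamir} of both the database and the query, with Reed--Solomon decoding against faulty servers, appears in Goldberg \cite{Goldberg}. Chen et al.\ \cite{CCHC} place a secret at a point of high degree so that the shares lie in a subfield, and our storage code is of that kind. Local shortening of shares by field traces, in the spirit of Reed--Solomon repair \cite{GW}, is used in \cite{DLWX,FIKW}. Kruglik et al.\ \cite{KDKW} apply it to Byzantine PIR from replicated storage, the case $K_c=1$, $X=0$. Up to scaling, our substitution is the same map as theirs, written so that neither traces nor dual codes are needed. The proof of Lemma \ref{lem:sub} resembles the fractional decoding of Tamo, Ye and Barg \cite{TYB}, who combine coordinate polynomials so as to retain a whole polynomial, whereas we retain one value. What we add is the description by substitution, and the observation that two applications, with two subfields of the same field, give the full theorem.

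{\it Notations:} We write $[N]=\{1,\dots,N\}$ and $S_{\mathcal I}=(S_i)_{i\in\mathcal I}$. The symbol $\delta_{k\theta}$ is $1$ if $k=\theta$ and $0$ otherwise. Entropies are in $q$-ary units. The zero polynomial has degree $-\infty$, so it is the only polynomial of degree less than $0$.

\section{Problem Statement: U-B-MDS-XSTPIR}
We use the model of \cite{JJ}. Let $N,K,K_c\geq1$ and $X,T,U,B\geq0$ be integers. The messages $W_1,\dots,W_K$ are independent and uniform on $\F_q^\ell$, where the scheme may choose $\ell$. Each message is encoded on its own, together with random noise, into a codeword of an MDS$(N,K_c+X)$ code. Server $n$ holds the $n$-th symbols of these codewords, denoted $S_n$. The storage must have the prescribed size, allow recovery, and be $X$-secure:
\begin{align}
H(S_n)&=K\ell/K_c, && n\in[N],\label{eq:size}\\
H(W_{[K]}\mid S_{\mathcal M})&=0, && \mathcal M\subseteq[N],\ |\mathcal M|=K_c+X,\label{eq:mds}\\
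I(S_{\mathcal X};W_{[K]})&=0, && \mathcal X\subseteq[N],\ |\mathcal X|=X.\label{eq:sec}
\end{align}
The user draws $\theta$ uniformly from $[K]$ and sends a query $Q_n^\theta$ to server $n$. The queries must be independent of the storage and $T$-private:
\begin{align}
I(S_{[N]};\theta,Q_{[N]}^\theta)&=0,\label{eq:ind}\\
I(Q^\theta_{\mathcal T},S_{\mathcal T};\theta)&=0, && \mathcal T\subseteq[N],\ |\mathcal T|=T.\label{eq:priv}
\end{align}
An honest server returns an answer $A_n^\theta$ that is a function of $(S_n,Q_n^\theta)$. However, $U$ servers return nothing, and up to $B$ of the others return arbitrary values. The user must recover $W_\theta$ without error, whichever servers these are and whatever they return. The rate is $R=\ell/D$, where $D$ is the number of $q$-ary symbols downloaded from the $N-U$ servers that respond.

\section{Result: The Jia--Jafar Rate by Substitution}
We begin with the one lemma that the proof needs. Let $q>N$ and $\E=\F_{q^\ell}$. Fix $\beta$ with $\E=\F_q(\beta)$, and distinct points $\alpha_1,\dots,\alpha_N\in\F_q\setminus\{\beta\}$. We use the following textbook fact \cite[Chapters 1--2]{LN}. Such a $\beta$ exists, and for every divisor $m$ of $\ell$ the field $\E$ has a subfield $\F_{q^{\ell/m}}\supseteq\F_q$, over which $1,\beta,\dots,\beta^{m-1}$ is a basis of $\E$. Hence replacing $\beta$ by $\alpha_n$ defines a linear map of $\E$ onto this subfield,
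\begin{equation}\label{eq:sigma}
\sigma_{m,n}\Big(\sum_{i=0}^{m-1}a_i\beta^i\Big)=\sum_{i=0}^{m-1}a_i\alpha_n^i,\qquad a_0,\dots,a_{m-1}\in\F_{q^{\ell/m}}.
\end{equation}
It shortens $\ell$ symbols of $\F_q$ to $\ell/m$ symbols.\footnote{If $\phi$ is the minimal polynomial of $\beta$ over the subfield and $\mathrm{Tr}$ is the trace onto it, then partial fractions give $\sigma_{m,n}(a)=\phi(\alpha_n)\,\mathrm{Tr}\big(\frac{a}{\phi'(\beta)(\alpha_n-\beta)}\big)$. This is the link with \cite{KDKW}. It is not used below.}

\begin{lemma}\label{lem:sub}
Let $m$ divide $\ell$. For every $p\in\E[x]$ of degree at most $d$, there is a polynomial $\tilde p\in\F_{q^{\ell/m}}[x]$ of degree at most $d+m-1$ such that
\begin{equation}
\tilde p(\beta)=p(\beta)\qquad\text{and}\qquad\tilde p(\alpha_n)=\sigma_{m,n}\big(p(\alpha_n)\big)\quad\text{for all }n\in[N].
\end{equation}
\end{lemma}
\begin{proof}
Expand the coefficients of $p$ in the basis to get $p(x)=\sum_{i=0}^{m-1}p_i(x)\beta^i$, where each $p_i\in\F_{q^{\ell/m}}[x]$ has degree at most $d$. Put $\tilde p(x)=\sum_{i=0}^{m-1}p_i(x)x^i$. The degree bound and the value at $\beta$ are immediate. The value at $\alpha_n$ follows from \eqref{eq:sigma}, because each $p_i(\alpha_n)$ lies in the subfield.
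\end{proof}

\begin{theorem}[Jia and Jafar \cite{JJ}]\label{thm:main}
Suppose that $L=N-U-2B-(K_c+X+T-1)$ is positive. For every $K$ and every prime power $q$, there is a U-B-MDS-XSTPIR scheme of rate
\begin{equation}
R=\frac{L}{N-U}=1-\frac{K_c+X+T+2B-1}{N-U}.
\end{equation}
\end{theorem}

The hypothesis says only that the stated rate is positive. Section \ref{sec:proof} proves the theorem with $\ell=LK_c$ whenever $q>N$, which includes all the fields $q\geq N+L$ used in \cite{JJ}. Each server then stores $KL$ symbols of $\F_q$, receives $KLK_c$ and returns $K_c$, exactly as in \cite{JJ}. Table \ref{tab:compare} compares the objects that each proof has to construct and analyze. Our codewords are over extension fields of $\F_q$, so the table describes a saving in the argument, and we claim no saving in computation.

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}\hline
& Cross-subspace & Lagrange & This\\
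& alignment \cite{JJ} & encoding \cite{ZYTL,ZYT} & work\\\hline
Points that carry a message & $L$ poles of order $K_c$ & $L\times K_c$ array & $1$\\
Storage codewords per message & $L$ & $L$ & $1$\\
Query codewords per message & $LK_c$ & $LK_c$ & $1$\\
Codewords decoded by the user & $K_c$, in sequence & $K_c$, in parallel & $1$\\
Sufficient alphabet size $q$ & $N+L$ & $N+\max(K_c,L)$ & $N+1$\\\hline
\end{tabular}
\caption{\small\it Three proofs of Theorem \ref{thm:main}, for messages of length $LK_c$. When $\gcd(K_c,L)>1$, the scheme of \cite{ZYTL} uses shorter messages and divides the numbers of layers and rounds by this factor.}\label{tab:compare}
\end{table}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We may assume $q>N$. Otherwise, choose $r$ with $q^r>N$ and read each block of $r$ message symbols as one symbol of $\F_{q^r}$. This multiplies the sizes of messages, storage and answers by the same factor $r$. Now set $\ell=LK_c$ and regard each message $W_k$ as a single uniform element of $\E=\F_{q^\ell}$. We first show the two substitutions in an example. The general proof does not depend on it.

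\subsection{$X=1$, $T=1$, $K_c=2$, $N=6$, $U=B=0$}
These parameters give $L=3$ and $\ell=6$. Take $q=7$, $\alpha_n=n$, and let $\beta$ be a root of $x^6-3$, which is irreducible over $\F_7$. The two subfields are $\F_{7^3}=\F_7(\beta^2)$ and $\F_{7^2}=\F_7(\beta^3)$. For $a=a_0+a_1\beta+\dots+a_5\beta^5$ with $a_i\in\F_7$,
\begin{align}
\sigma_{2,n}(a)&=(a_0+a_1n)+(a_2+a_3n)\beta^2+(a_4+a_5n)\beta^4,\\
\sigma_{3,n}(a)&=(a_0+a_1n+a_2n^2)+(a_3+a_4n+a_5n^2)\beta^3.
\end{align}
The Shamir share of $W_k$ for server $n$ is $W_k+(n-\beta)Z_k$, with $Z_k$ uniform on $\E$. The server stores only its image under $\sigma_{2,n}$, which takes three symbols. If $W_k=u_k+v_k\beta$ and $Z_k=y_k+z_k\beta$ with coefficients in $\F_{7^3}$, then this image is the value at $x=n$ of
\begin{equation}
\tilde f_k(x)=u_k+v_kx+z_k(x^2-\beta^2).
\end{equation}
So the storage is an MDS$(6,3)$ codeword, and $\tilde f_k(\beta)=W_k$.

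The query for message $k$ is $\delta_{k\theta}+(n-\beta)Z'_k$, with $Z'_k$ uniform on $\E$. The inner products of storage and query lie on a polynomial of degree at most $3$ whose value at $\beta$ is $W_\theta$. Each server applies $\sigma_{3,n}$ to its inner product and returns the resulting two symbols. By Lemma \ref{lem:sub}, the six answers lie on a polynomial of degree at most $5$ with the same value at $\beta$. The user interpolates it and obtains $6$ desired symbols from $12$ downloaded symbols, for a rate of $1/2$.

\subsection{Arbitrary $X$, $T$, $K_c$, $N$, $U$, $B$}\label{sec:general}
For $k\in[K]$, let $Z_k(x)$ and $Z'_k(x)$ be uniformly random polynomials over $\E$ of degree less than $X$ and less than $T$, respectively. They are independent of each other, of the messages and of $\theta$. Form the Shamir polynomials
\begin{equation}\label{eq:shamir}
f_k(x)=W_k+(x-\beta)Z_k(x),\qquad g_k(x)=\delta_{k\theta}+(x-\beta)Z'_k(x),
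\end{equation}
of degrees at most $X$ and $T$. The storage $S_n=(S_{nk})_{k\in[K]}$, the query $Q_n^\theta=(Q^\theta_{nk})_{k\in[K]}$ and the answer of server $n$ are
\begin{equation}\label{eq:scheme}
\boxed{\;S_{nk}=\sigma_{K_c,n}\big(f_k(\alpha_n)\big),\qquad
Q_{nk}^\theta=g_k(\alpha_n),\qquad
A_n^\theta=\sigma_{L,n}\Big(\sum_{k\in[K]}S_{nk}Q^\theta_{nk}\Big).\;}
\end{equation}

\paragraph{Security and privacy.}
By interpolation, a uniform polynomial of degree less than $t$ takes independent uniform values at any $t$ distinct points. Since $\alpha_n\neq\beta$, the values $f_k(\alpha_n)$, $k\in[K]$, $n\in\mathcal X$, are therefore jointly uniform given $W_{[K]}$. The storage $S_{\mathcal X}$ is a function of these values, which proves \eqref{eq:sec}. The storage depends only on $(W_{[K]},Z_{[K]})$ and the queries only on $(\theta,Z'_{[K]})$, which proves \eqref{eq:ind}. By the same interpolation fact, $Q^\theta_{\mathcal T}$ is uniform given $\theta$. Together with \eqref{eq:ind}, this proves \eqref{eq:priv}.

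\paragraph{Storage.}
Lemma \ref{lem:sub} with $m=K_c$ gives $\tilde f_k\in\F_{q^L}[x]$ with
\begin{equation}
\deg\tilde f_k\leq K_c+X-1,\qquad \tilde f_k(\alpha_n)=S_{nk},\qquad\tilde f_k(\beta)=W_k.
\end{equation}
Thus $(S_{1k},\dots,S_{Nk})$ is a codeword of the $(N,K_c+X)$ Reed--Solomon code over $\F_{q^L}$, which is MDS. Any $K_c+X$ of its symbols determine $\tilde f_k$ and hence $W_k$, which proves \eqref{eq:mds}. For fixed $n$, the values $f_k(\alpha_n)$ are independent and uniform on $\E$ because the messages are. As $\sigma_{K_c,n}$ is linear and onto, $S_n$ is uniform on $(\F_{q^L})^K$. So $H(S_n)=KL$, which is \eqref{eq:size}.

\paragraph{Correctness.}
The polynomial $h=\sum_k\tilde f_kg_k\in\E[x]$ has degree at most $K_c+X+T-1$. It satisfies $h(\alpha_n)=\sum_kS_{nk}Q^\theta_{nk}$ and $h(\beta)=\sum_kW_k\delta_{k\theta}=W_\theta$. Lemma \ref{lem:sub} with $m=L$ gives $\tilde h\in\F_{q^{K_c}}[x]$ with
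\begin{equation}
\deg\tilde h<(K_c+X+T-1)+L=N-U-2B,\qquad\tilde h(\alpha_n)=A_n^\theta,\qquad\tilde h(\beta)=W_\theta.
\end{equation}
The user finds a polynomial of degree less than $N-U-2B$ that matches all but at most $B$ of the $N-U$ received answers. One such polynomial is $\tilde h$. Any two of them agree at $N-U-2B$ or more points, and so they are equal. The user therefore finds $\tilde h$ and outputs $\tilde h(\beta)=W_\theta$.

\paragraph{Rate.}
An answer is an element of $\F_{q^{K_c}}$, so $D=(N-U)K_c$ and $R=LK_c/D=L/(N-U)$. Theorem \ref{thm:main} follows. \hfill$\square$

\section{Application: Private and Secure Matrix Multiplication}
Jia and Jafar apply their scheme to the following problem \cite[Section 5]{JJ}. Matrices $\mathbf A_1,\dots,\mathbf A_\ell\in\F_q^{\lambda\times\chi}$ are shared among $N$ servers with $X_A$-security. Independently, matrices $\mathbf B_1,\dots,\mathbf B_M\in\F_q^{\chi\times\mu}$ are shared with $X_B$-security. All servers answer honestly, and the user wants the products $\mathbf A_i\mathbf B_\theta$, $i\in[\ell]$, with $\theta$ kept $T$-private. We count the upload cost as the total size of the shares of the $\mathbf A_i$ divided by $\ell\lambda\chi$, and the download cost as the total size of the answers divided by $\ell\lambda\mu$. The model does not charge for the queries or for the shares of the $\mathbf B_j$.

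The proof above carries over with one more factor in the product. Let $q>N$, suppose that $L=N-(K_c+X_A+X_B+T-1)$ is positive, and put $\ell=LK_c$. Collect the $\mathbf A_i$ into one matrix $\mathbf A=\sum_{i\in[\ell]}\mathbf A_i\beta^{i-1}$ over $\E$. As in \eqref{eq:shamir}, entry by entry and with independent noise, let $f$, $b_j$ and $g_j$ be Shamir polynomials for $\mathbf A$, $\mathbf B_j$ and $\delta_{j\theta}$, of degrees at most $X_A$, $X_B$ and $T$. Server $n$ receives $\tilde f(\alpha_n)=\sigma_{K_c,n}(f(\alpha_n))$ and all the $b_j(\alpha_n)$ and $g_j(\alpha_n)$. It returns $\sigma_{L,n}(h(\alpha_n))$, where
\begin{equation}
h(x)=\tilde f(x)\sum_{j\in[M]}g_j(x)\,b_j(x),\qquad\deg h\leq(K_c+X_A-1)+T+X_B=N-L.
\end{equation}
Security, privacy and recovery of the matrices from their shares follow as in Section \ref{sec:general}. By Lemma \ref{lem:sub}, applied to each entry, the $N$ answers lie on a polynomial of degree less than $N$ whose value at $\beta$ is $\sum_i\mathbf A_i\mathbf B_\theta\beta^{i-1}$. The products $\mathbf A_i\mathbf B_\theta$ have entries in $\F_q$, so they are the coordinates of this value. Hence
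\begin{equation}
(\text{upload},\text{download})=\left(\frac{N}{K_c},\ \frac{N}{N-(K_c+X_A+X_B+T-1)}\right).
\end{equation}
For $X_B=0$ this is the pair obtained in \cite{JJ}. For $X_B>0$ the denominator of the download cost there is $N-(2K_c+X_A+X_B+T-2)$, so our download is the same for $K_c=1$ and smaller for $K_c>1$. In exchange, our shares of the $\mathbf B_j$ are $K_c$ times larger.

\section{Conclusion}
The Jia--Jafar rate for U-B-MDS-XSTPIR follows from Shamir sharing and one substitution used twice. The rate formula records a count of degrees,
\begin{equation}
X+(K_c-1)+T+(L-1)=N-U-2B-1.
\end{equation}
The four terms on the left pay for security, short storage, privacy and short answers. The right side is the largest degree that can be decoded from $U$ erasures and $B$ errors. Our argument concerns achievability only, and it does not address the conjecture in \cite{JJ} that the rate is optimal as $K\to\infty$.

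\end{document}
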